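\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dx}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\uX}{\underline X}
\newcommand{\oX}{\overline X}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Speed of Muller's ratchet and of fitness waves]{Hydrodynamic limit and speed for Muller's ratchet and asexual fitness waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic speed of evolution of a Wright--Fisher population of $N$ asexual individuals with multiplicative fitness. Mutations may be deleterious or beneficial, their effects follow an arbitrary law with all exponential moments, and the ratio of the mutation rate to the selection strength is of order $\log N$. In this regime many fitness classes compete, and the speed had been predicted by non-rigorous travelling wave arguments. For Muller's ratchet we prove, to leading order, the click rate formula of Rouzine, Wakeley and Coffin and of Rouzine, Brunet and Wilke. The proof uses a hydrodynamic limit for the logarithms of the class sizes, which obeys a Hamilton--Jacobi equation with an extinction threshold.

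\medskip

\noindent
{\bf MSC 2020 subject classifications}: Primary 92D15; Secondary 60J05, 60F10, 35F21.\\
{\bf Keywords}: {\it Muller's ratchet; Rate of adaptation; Wright--Fisher model; Hydrodynamic limit; Hamilton--Jacobi equation}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a population without recombination, mutation and selection shape the distribution of fitness into a travelling wave. Predicting its speed is an old problem in population genetics. When all mutations are harmful the wave moves backwards, since the best class is lost from time to time and is never rebuilt. This is \emph{Muller's ratchet}~\cite{Muller,Haigh}. The problem is delicate because the speed is decided by the few fittest individuals, while the selective pressure that they feel is set by the bulk. A law of large numbers for the empirical distribution does not see these individuals. We compute the speed through a hydrodynamic limit on a logarithmic scale, an idea that we take from the work of Labb\'e and Petit on mixing times~\cite{LP}.

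\subsection{The model}

We are given a population size $N\ge2$, a selection strength $s>0$, a mutation rate $\lambda>0$, and a probability measure $\nu$ on $\R\setminus\{0\}$ such that
$$H(q):=\int(e^{qy}-1)\,\nu(\dx y)<\infty\;,\qquad q\in\R\;.$$
The function $H$ is smooth and strictly convex. Generation $t\ge0$ is a vector of types $X(t)\in\R^N$, and an individual of type $x$ has fitness $e^{sx}$. The individuals of generation $t+1$ are produced independently. Each one picks a parent in generation $t$ with probability proportional to fitness, and receives the type of this parent plus an independent increment $\xi$. This increment is the sum of a Poisson$(\lambda)$ number of independent variables of law $\nu$, so that $\E[e^{q\xi}]=e^{\lambda H(q)}$.

A regeneration argument (Lemma~\ref{Lem:Regen}) provides a constant $V=V_N$, the \emph{speed}, such that $X_i(t)/t\to V$ almost surely for every $i$. The choice $\nu=\delta_{-1}$ is Haigh's model of the ratchet. In that case $-V$ is the long-run number of best classes lost per generation, called the \emph{click rate}.

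We set $\theta:=\lambda/s$. We fix $\nu$, let $s$ and $\lambda$ depend on $N$, and assume that for some $\delta>0$, as $N\to\infty$,
\begin{equation}\label{Eq:Regime}
s\to0\;,\qquad s\ge N^{\delta-1}\;,\qquad \frac{\log(Ns)}{\theta}\longrightarrow a\in(0,\infty)\;.
\end{equation}
This covers, for instance, $\lambda=N^{-b}$ with $b\in[0,1)$ and $s$ of order $\lambda/\log N$.

\subsection{Existing results}

Haigh~\cite{Haigh} observed that the deterministic equilibrium of the ratchet puts $Ne^{-\theta}$ individuals in the best class, so that \eqref{Eq:Regime} is the window in which the ratchet starts to click quickly. Etheridge, Pfaffelhuber and Wakolbinger~\cite{EPW} organised the heuristics for the click rate around the parameter $\theta/\log(N\lambda)\approx1/a$. Building on~\cite{TLK}, Rouzine, Wakeley and Coffin~\c{}\cite{RWC} and Rouzine, Brunet and Wilke~\cite{RBW} derived formulas for the speed by matching a deterministic wave to a stochastic edge. Related theories treat adaptation~\cite{DF}, distributions of effects~\cite{GRBHD}, and the balance between good and bad mutations~\cite{Goyal}. These derivations are not rigorous.

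On the mathematical side, the diffusion version of the ratchet is known to click in finite time~\cite{AP} and to be metastable between clicks~\cite{MPV}. Click rates have been computed for a variant with tournament selection~\cite{GSW}, using a duality that is specific to that variant. With beneficial mutations and fixed $s$ and $\lambda$, Yu, Etheridge and Cuthbertson~\cite{YEC} bounded the speed of a Moran model from below by $(\log N)^{1-o(1)}$, and Kelly~\cite{Kelly} bounded it from above by a multiple of $\log N/(\log\log N)^2$. The closest sharp results are those of Durrett and Mayberry~\cite{DM} and of Schweinsberg~\cite{Sch}. They concern beneficial mutations of a single size with $\lambda\ll s$, a regime in which each class is founded at the edge and then grows essentially on its own. Under \eqref{Eq:Regime}, mutation keeps feeding the classes far behind the edge. Finally, Champagnat, M\'el\'eard, Mirrahimi and Tran~\cite{CMMT} obtained a Hamilton--Jacobi limit for the logarithmic class sizes of a branching population without competition. To our knowledge, the asymptotic speed under \eqref{Eq:Regime} has not been established for any $\nu$, and in particular not for the ratchet in its fast phase.

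\subsection{Main results}

Define
$$A(q):=\frac12\int_0^q p^2H''(p)\,\dx p\;,\qquad q_a:=\inf\{q\ge0:A(q)\ge a\}\in(0,\infty]\;.$$
If $\nu$ charges $(0,\infty)$, then $q_a<\infty$. Otherwise $H'(\infty)=0$ and $A(\infty)=\int|y|^{-1}\nu(\dx y)$.

\begin{thm}\label{Th:Main}
Under \eqref{Eq:Regime}, we have $V/\lambda\to H'(q_a)$ as $N\to\infty$.
\end{thm}

For $\nu=\delta_{-1}$ one finds $H'(q)=-e^{-q}$ and $A(q)=1-e^{-q}(1+q+q^2/2)$. This gives the leading order of the formula of~\cite{RWC,RBW}.

\begin{cor}\label{Cor:Ratchet}
Under \eqref{Eq:Regime}, the click rate of Muller's ratchet is $o(\lambda)$ if $a\ge1$. If $a<1$, it is equivalent to $c\lambda$, where $c\in(0,1)$ is the unique solution of
$$1-\frac c2\Big(\log^2\frac ec+1\Big)=a\;.$$
\end{cor}

Evaluating $A$ at the minimiser of $H$ locates the balance point studied in~\cite{Goyal}.

\begin{cor}
Let $\nu=\eps\delta_1+(1-\eps)\delta_{-1}$ with $\eps\in(0,1/2)$, and set
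$$a_c:=1-2\eps-\sqrt{\eps(1-\eps)}\,\log\frac{1-\eps}{\eps}\;.$$
Under \eqref{Eq:Regime} and for $N$ large, $V>0$ if $a>a_c$, and $V<0$ if $a<a_c$.
\end{cor}

\begin{rem}
We do not determine the order of the click rate when $a\ge1$, nor the lower order corrections proposed in~\cite{RBW}.
\end{rem}

The two inequalities contained in Theorem~\ref{Th:Main} are proved by different methods.

\subsubsection*{The upper bound}
We follow the cumulant generating function of the population, a classical tool for this model~\cite{Haigh,EPW,GD}. Sampling can only lower the expected mean of an exponentially tilted population. In the stationary regime, a fast wave must therefore be wide, and its tilted versions must have small entropy. We then show that this entropy is at least about $\log(1/s)$.

\subsubsection*{The lower bound}
Labb\'e and Petit~\cite{LP} study a dynamics whose equilibrium heights are exponentially small, so that the usual hydrodynamic limit misses the mixing time. They take the logarithm of the heights, bound it on one side by the logarithm of a linear evolution, and analyse the resulting monotone scheme for a Hamilton--Jacobi equation with explicit barriers. We apply this plan to the class sizes.

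Two new difficulties arise. The linear evolution is only accurate for classes of size much larger than $1/s$. In addition, the constraint on the total size destroys the usual comparison principle, because a fitter bulk slows down the growth of the edge. We therefore compare profiles through their slopes, which do not feel the normalisation.

\subsubsection*{The hydrodynamic limit}
Suppose that about $s^{-1}e^{\theta u(\tau,x)}$ individuals have a type close to $\theta x$ at generation $\tau/s$. Formally,
\begin{equation}\label{Eq:HJ}
\partial_\tau u=x-m(\tau)+H(-\partial_xu)\quad\text{on }\{u>0\}\;,\qquad \max_x u(\tau,x)=a\;,
\end{equation}
where $m$ is the rescaled mean type. A travelling wave of speed $H'(q)$ drops by $A(q)$ between its maximum and its edge, which explains Theorem~\ref{Th:Main}.

The rigorous statement uses the solution operator of \eqref{Eq:HJ} over a time $h\in(0,1)$. Set
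$$G(q):=\int_0^hH(q+p)\,\dx p\;,\qquad \kappa(z):=\inf_{q\in\R}\big(G(q)-qz\big)\;,$$
$$Pu(y):=\sup_{x\in\R}\big(u(x)+hx+\kappa(y-x)\big)\;.$$
Let $\mu_t$ be the empirical measure of $X(t)$, and let $Z_t:=\prod_{k<t}\mu_k(e^{s\,\cdot})$. We start the configuration, seen modulo translations, from its stationary law, and we place it so that $\mu_0(e^{-\,\cdot})=1$. Fix integers $J>T\ge1$ and put $h=T/J$ and $n=\lceil h/s\rceil$. For a bounded open interval $O$ with rational endpoints, define
$$U^N_j(O):=\frac1\theta\log\big(Ns\,\mu_{jn}(\theta O)\big)\;,\qquad \Delta^N_j:=\frac1\theta\log\frac{Z_{(j+1)n}}{Z_{jn}}\;.$$

\begin{thm}\label{Th:PDE}
Assume \eqref{Eq:Regime}. There is $K>0$, depending only on $T$ and $\nu$, with the following property. Let $(U_j(O),\Delta_j)$ be any limit in law, along a subsequence, of the above family of $[-\infty,\infty]$-valued variables, and set $u_j(x):=\inf_{O\ni x}U_j(O)$. Then almost surely $\Delta_0,\ldots,\Delta_{J-1}$ are finite and:
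\begin{enumerate}[label=(H\arabic*)]
\item for $j\le J$, $u_j$ is upper semi-continuous and attains its maximum, which equals $a$;
\item for $j<J$, $u_{j+1}\le Pu_j-\Delta_j$, with equality at every $y$ such that $Pu_j(y)-\Delta_j>h(y_++K)$;
\item $u_0\le0$ on $(-\infty,-a]$.
\end{enumerate}
\end{thm}

These conditions say nothing about the fate of classes at the threshold, and we do not claim that they determine the profile. They do bound its speed from below, and this is all that we need.

\medskip

Section~\ref{Sec:Ppties} gathers the basic estimates on the model, and Section~\ref{Sec:Upper} contains the upper bound. Section~\ref{Sec:HJ} is deterministic and studies (H1)--(H3). Theorem~\ref{Th:PDE} and the lower bound are established in Section~\ref{Sec:Lower}.

\section{Some properties of the model}\label{Sec:Ppties}

We assume \eqref{Eq:Regime} throughout and take $N$ large. In particular $\theta$ is of order $\log N$ and $Ns\to\infty$. The positive constants $c,C$ do not depend on $N$.

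For a probability measure $\mu$ with all exponential moments, we write $\Lambda_\mu(q):=\log\mu(e^{q\,\cdot})$ and $m_\mu:=\Lambda_\mu'$. Thus $m_\mu(q)$ is the mean of $\mu$ tilted by $e^{qx}$, and it is non-decreasing in $q$. If $\mu$ is the empirical measure of $x_1,\ldots,x_N$, we introduce the weights $w_i=e^{qx_i}/\sum_je^{qx_j}$ and set
$$S_\mu(q):=-\sum_iw_i\log w_i\;,\qquad R_\mu(q):=\sum_iw_i^2\;.$$
A direct computation and Jensen's inequality give
\begin{equation}\label{Eq:Entropy}
S_\mu(q)=\log N-\int_0^qp\,\dx m_\mu(p)\;,\qquad S_\mu(q)\ge-\log R_\mu(q)\ge0\;.
\end{equation}
For $\mu=\mu_t$ we write $\Lambda_t,m_t,S_t,R_t$. We also set $\uX_t:=-\Lambda_t(-1)$ and $\oX_t:=\max_iX_i(t)$. By convexity,
\begin{equation}\label{Eq:Order}
m_t(-1)\le\uX_t\le m_t(0)\le\Lambda_t(s)/s\le m_t(s)\le\oX_t\;.
\end{equation}
Let $(\cF_t)$ be the natural filtration. Given $\cF_t$, generation $t+1$ is an i.i.d.\ sample from the law $\rho_t$ characterised by
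\begin{equation}\label{Eq:rho}
\Lambda_{\rho_t}(q)=\Lambda_t(q+s)-\Lambda_t(s)+\lambda H(q)\;.
\end{equation}

\subsection{Regeneration and the speed}

\begin{lem}\label{Lem:Regen}
There is a constant $V$ such that, from any initial state, $X_i(t)/t\to V$ almost surely for every $i$. The configuration modulo translations has a unique stationary law, under which its diameter is integrable. Start from this law, and let $Y:\R^N\to\R$ be measurable, commute with translations, and satisfy $\min x\le Y(x)\le\max x$. Then
$$\E\big[Y(X(t+1))-Y(X(t))\big]=V\;.$$
\end{lem}

\begin{proof}
A fittest individual is picked as a parent with probability at least $1/N$. We may thus draw the parents from independent uniform variables, in such a way that a given fittest individual is picked whenever the variable is below $1/N$. Call a generation a regeneration if all its uniform variables are below $1/N$ and all its increments vanish. These events are i.i.d.\ with positive probability, and at a regeneration all types are equal.

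The regenerations cut the trajectory into i.i.d.\ cycles of geometric length. Within a cycle, the displacement of every type is bounded by the sum of $\max_i|\xi_i|$ over the generations of the cycle, and this sum is integrable. The first two claims follow from the renewal--reward theorem. The increments of $Y(X(t))$ then form a stationary integrable sequence whose averages tend to $V$. The ergodic theorem gives the last claim.
\end{proof}

From now on the chain starts from this stationary law, translated so that $\uX_0=0$.

\subsection{Some properties of sampling}

\begin{lem}\label{Lem:Sampling}
Let $\rho$ have all exponential moments, and let $\mu$ be the empirical measure of an i.i.d.\ sample of size $N$ from $\rho$.
\begin{enumerate}[label=(\roman*)]
\item $\E[m_\mu(q)]\le m_\rho(q)$ for $q\ge0$, and the reverse inequality holds for $q\le0$.
\item $\E[R_\mu(q)]\le42\,\E[\Lambda_\rho(q)-\Lambda_\mu(q)]+18/N$ for every $q$.
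\end{enumerate}
\end{lem}

\begin{proof}
Let $(Y_i)_{i\ge1}$ be i.i.d.\ with law $\rho$, and set $g(x):=N\,\E[(e^{qx}+\sum_{i=2}^Ne^{qY_i})^{-1}]$. By exchangeability,
$$\int e^{qx}g(x)\rho(\dx x)=1\;,\qquad \E[m_\mu(q)]=\int xe^{qx}g(x)\rho(\dx x)\;.$$
For $q\ge0$ the function $g$ is non-increasing, so it is negatively correlated with $x$ under the tilted law. For $q\le0$ it is non-decreasing. This proves (i).

For (ii), put $W_i:=e^{qY_i-\Lambda_\rho(q)}$, which has mean $1$, and
$$\Sigma_k:=\sum_{i\le k}W_i\;,\qquad R^{(k)}:=\Sigma_k^{-2}\sum_{i\le k}W_i^2\;,\qquad D_k:=-\E\log\frac{\Sigma_k}k\ge0\;.$$
We need to show that $\E R^{(N)}\le42D_N+18/N$. By exchangeability and the bound $-\log(1-w)\ge w+w^2/2$,
$$D_{k-1}-D_k=\frac1k\sum_{i\le k}\E\Big[-\log\Big(1-\frac{W_i}{\Sigma_k}\Big)\Big]+\log\Big(1-\frac1k\Big)\ge\frac{\E R^{(k)}}{2k}-\frac1{k(k-1)}\;.$$
Since $D_N=\E[y-1-\log y]$ with $y=\Sigma_N/N$, we have $\P(\Sigma_N<N/2)\le6D_N$. For $N<k\le2N$ we have $R^{(k)}\ge R^{(N)}(\Sigma_N/\Sigma_k)^2$. On the event $\{\Sigma_N\ge N/2\}$, Jensen's inequality shows that the conditional expectation of $(\Sigma_N/\Sigma_k)^2$ given $W_1,\ldots,W_N$ is at least $1/9$. Hence $\E R^{(k)}\ge(\E R^{(N)}-6D_N)_+/9$. Summing over $N<k\le2N$ gives
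$$D_N\ge\frac1{36}\big(\E R^{(N)}-6D_N\big)-\frac1{2N}\;,$$
which is the desired bound.
\end{proof}

\subsection{Stationary inequalities}

\begin{lem}\label{Lem:Stat}
For every integer $k\ge1$,
\begin{equation}\label{Eq:Key}
\sum_{j=0}^{k-1}js\,\big(V-\lambda H'(js)\big)\le\log N-\E[S_0(ks)]\;.
\end{equation}
Moreover there is a constant $C_0$ such that $|V|\le C_0\lambda$ and $\E[m_0(s)-m_0(-1)]\le C_0\theta$.
\end{lem}

\begin{proof}
Set $\phi(q):=\E[m_0(q)]$. Lemma~\ref{Lem:Regen} gives $\E[m_1(q)]=\phi(q)+V$, and \eqref{Eq:rho} gives $m_{\rho_0}(q)=m_0(q+s)+\lambda H'(q)$. By Lemma~\ref{Lem:Sampling}(i),
\begin{equation}\label{Eq:phi}
\phi(q+s)-\phi(q)\ge V-\lambda H'(q)\quad\text{for }q\ge0\;,
\end{equation}
and the reverse inequality holds for $q\le0$. By \eqref{Eq:Entropy},
$$\log N-\E[S_0(ks)]\ge\sum_{j<k}js\,\big(\phi(js+s)-\phi(js)\big)\;,$$
and \eqref{Eq:Key} follows.

Equality holds in \eqref{Eq:phi} at $q=0$, so $V\ge\lambda H'(0)$. Taking $k=\lceil1/s\rceil$ in \eqref{Eq:Key} and using $S_0\ge0$, we get $V\le\lambda H'(1)+4s\log N\le C\lambda$. Finally, summing the reverse inequality over $q=0,-s,\ldots,-ks$ yields
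$$\phi(s)-\phi(-1)\le(k+1)\big(V-\lambda H'(-2)\big)\le C\theta\;.\qedhere$$
\end{proof}

\subsection{Two useful martingale estimates}

Set $Qf(x):=e^{sx}\,\E[f(x+\xi)]$. Then $\rho_t(f)=\mu_t(Qf)/\mu_t(e^{s\,\cdot})$, and
\begin{equation}\label{Eq:Qexp}
Q^k(e^{q\,\cdot})(x)=\exp\Big((q+ks)x+\lambda\sum_{i<k}H(q+is)\Big)\;.
\end{equation}
The first estimate is the standard unbiasedness property of Feynman--Kac particle systems~\cite{DelMoral}. Let $f\ge0$ be such that $Q^kf$ is bounded for all $k\le n$, and set $W_t:=Z_t\,\mu_t(Q^{n-t}f)$ for $t\le n$. Since $Z_{t+1}$ is $\cF_t$-measurable and $Z_{t+1}\,\rho_t(Q^{n-t-1}f)=W_t$, the process $W$ is a martingale. Moreover
\begin{equation}\label{Eq:Var}
\operatorname{Var}(W_{t+1}\mid\cF_t)\le\frac{Z_{t+1}^2}N\,\rho_t\big((Q^{n-t-1}f)^2\big)\le\frac{Z_{t+1}}N\,\|Q^{n-t-1}f\|_\infty\,W_t\;.
\end{equation}

The second estimate controls the back of the wave. By convexity, $\Lambda_t(s-1)-\Lambda_t(s)\le\Lambda_t(-1)$. Hence \eqref{Eq:rho} shows that $\exp(-\uX_t-t\lambda H(-1))$ is a supermartingale, which starts from $1$. The maximal inequality gives, for $T\ge1$ and $z\ge0$,
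\begin{equation}\label{Eq:Back}
\P\Big(\min_{t\le(T+1)/s}\uX_t\le-(T+1)|H(-1)|\,\theta-z\Big)\le e^{-z}\;.
\end{equation}

\section{The upper bound}\label{Sec:Upper}

\begin{prop}\label{Prop:Upper}
We have $\limsup_{N\to\infty}V/\lambda\le H'(q_a)$.
\end{prop}

The bound $S_0\ge0$ in \eqref{Eq:Key} would give this result with $\log N$ in place of $\log(Ns)$ in the definition of $a$. To gain the missing term $\log(1/s)$ we proceed in two steps:
\begin{enumerate}[label=(\roman*)]
\item we show that the fittest individual is not very far ahead of the mean;
\item we deduce that the tilted population is spread over about $1/s$ individuals or more.
\end{enumerate}

\subsection{First step}

\begin{lem}\label{Lem:Lead}
We have $\E[\oX_0-m_0(0)]\le C(\log N)^3$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{Lem:Regen} to a weighted average of the order statistics. Set $L:=\lceil1/s\rceil\le N/2$ and $\ell:=2+2\log(1+L)$, and define
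$$F_1(p):=\ell L\log(1+p/L)\;,\qquad F_2(p):=p\log(1+L/p)\;,\qquad F:=F_1-F_2\;,$$
with $F_2(0)=0$. The functions $F_1$ and $F_2$ are increasing and concave. For $p\ge1$,
$$F_2'(p)\le\log(1+L/p)\le\big(1+\log(1+L)\big)\frac L{L+p}=\frac12F_1'(p)\;.$$
Since also $F(1)>0=F(0)$, the function $F$ is increasing on the integers.

Let $B$ be binomial with parameters $N$ and $\tau/N$. We claim that
\begin{equation}\label{Eq:Binomial}
\E[F(B)]\ge F(\tau)-\frac{\ell\tau(1-\tau/N)}{L+\tau}+c\,\1_{\{1\le\tau\le L\}}\;.
\end{equation}
Indeed, the inequality $\log(1+y)\ge y-y^2/(1+y)$ with $y=(B-\tau)/(L+\tau)$ gives $\E[F_1(B)]\ge F_1(\tau)-\ell\operatorname{Var}(B)/(L+\tau)$. By concavity, $\E[F_2(B)]\le F_2(\tau)$. If $1\le\tau\le L$, then $F_2''(p)=-L^2/(p(p+L)^2)\le-1/(4\tau)$ on $(0,\tau]$, and so
$$\E[F_2(B)]\le F_2(\tau)-\frac{\E[(\tau-B)_+^2]}{8\tau}\;.$$
In this range $\operatorname{Var}(B)\ge\tau/2$ and $\E[(B-\tau)^4]\le4\tau^2$. H\"older's inequality yields $\E[(\tau-B)_+]=\frac12\E|B-\tau|\ge c\sqrt\tau$, and \eqref{Eq:Binomial} follows.

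For $x\in\R^N$ with order statistics $x_{(1)}\ge\cdots\ge x_{(N)}$, set
$$Y_F(x):=\sum_{j=1}^N\big(F(j)-F(j-1)\big)x_{(j)}\;,$$
and define $Y_{F_1},Y_{F_2}$ in the same way. These three functions are non-decreasing in each coordinate, and $Y_{F_1}$ is convex. Lemma~\ref{Lem:Regen} gives $\E[Y_F(X(1))-Y_F(X(0))]=VF(N)$. We write $X(1)=X'+\xi$, where $X'$ lists the types of the parents, and we treat mutation and selection separately.

\medskip

\textbf{Mutation.} Let $\xi_-$ be the vector of the negative parts of the increments. By monotonicity,
$$Y_F(X'+\xi)\ge Y_F(X'-\xi_-)\ge Y_{F_1}(X'-\xi_-)-Y_{F_2}(X')\;.$$
Each coordinate of $\xi_-$ has mean at most $\lambda\int|y|\nu(\dx y)$. Jensen's inequality thus gives
$$\E[Y_F(X(1))-Y_F(X')]\ge-C\lambda F_1(N)\;.$$

\textbf{Selection.} Let $\cN(z)$ and $\cN'(z)$ count the coordinates of $X(0)$ and $X'$ that exceed $z$. Then
$$Y_F(X')-Y_F(X(0))=\int\big(F(\cN'(z))-F(\cN(z))\big)\,\dx z\;,$$
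and the integrand vanishes for $z\ge\oX_0$. Put $z_0:=\Lambda_0(s)/s$. Given $\cF_0$, the variable $\cN'(z)$ is binomial. Its mean is at least $\cN(z)$, and also at least $\cN(z)e^{s(z-z_0)}$. Note that $\E[F(B)]$ is non-decreasing in $\tau$.

For $z_0+8\le z<\oX_0$, we use \eqref{Eq:Binomial} with $\tau=(1+8s)\cN(z)\ge1$. We have
$$F(\tau)-F(\cN(z))\ge\frac12\big(\tau-\cN(z)\big)F_1'(\tau)\ge\frac{2\ell\tau}{L+\tau}\;.$$
The conditional mean of the integrand is therefore at least $\ell\tau/(L+\tau)+c\1_{\{\tau\le L\}}\ge\min(c,1)$.

For $z<z_0+8$, we use \eqref{Eq:Binomial} with $\tau=\cN(z)$. The conditional mean of the integrand is then at least $-\ell(1-\cN(z)/N)$. Using $y_+\le\log(1+e^y)$, Jensen's inequality and $z_0\ge\uX_0$, we get
$$\int_{-\infty}^{z_0+8}\Big(1-\frac{\cN(z)}N\Big)\dx z=\int(z_0+8-x)_+\,\mu_0(\dx x)\le9+z_0-\uX_0\;.$$
By \eqref{Eq:Order} and Lemma~\ref{Lem:Stat}, the right-hand side has expectation at most $C\theta$.

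\medskip

Altogether,
$$c\,\E[(\oX_0-z_0-8)_+]\le VF(N)+C\lambda F_1(N)+C\ell\theta\le C(\log N)^3\;,$$
since $|V|\le C_0\lambda$ and $\lambda F(N)\le\lambda F_1(N)\le2\theta\ell\log(1+N)$. As $\E[z_0-m_0(0)]\le C_0\theta$, the lemma is proved.
\end{proof}

\subsection{Second step}

Let $q$ range over a bounded subset of $[0,\infty)$. Lemma~\ref{Lem:Regen}, applied to $\Lambda(q)/q$, gives $\E[\Lambda_1(q)-\Lambda_0(q)]=qV$. Hence, by \eqref{Eq:rho} and Lemma~\ref{Lem:Lead},
\begin{align*}
\E[\Lambda_{\rho_0}(q)-\Lambda_1(q)]&=\E[\Lambda_0(q+s)-\Lambda_0(q)-\Lambda_0(s)]+\lambda H(q)-qV\\
&\le s\,\E[\oX_0-m_0(0)]+C\lambda\le Cs(\log N)^3\;.
\end{align*}
Lemma~\ref{Lem:Sampling}(ii), stationarity and $1/N\le s$ yield $\E[R_0(q)]\le Cs(\log N)^3$. By \eqref{Eq:Entropy} and Jensen's inequality,
\begin{equation}\label{Eq:EntropyLB}
\E[S_0(q)]\ge\log(1/s)-C\log\log N\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Upper}]
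If $q_a=\infty$, all mutations are deleterious and $V\le0=H'(\infty)$. Otherwise, take $k=\lfloor q_a/s\rfloor$ in \eqref{Eq:Key}, insert \eqref{Eq:EntropyLB}, and divide by $\theta$. This gives
$$s\sum_{j<k}js\Big(\frac V\lambda-H'(js)\Big)\le\frac{\log(Ns)+C\log\log N}\theta\;.$$
Every limit point $w$ of the bounded sequence $V/\lambda$ thus satisfies $\int_0^{q_a}p\,(w-H'(p))\,\dx p\le a$. An integration by parts shows that
\begin{equation}\label{Eq:IPP}
A(q)=\int_0^qp\,\big(H'(q)-H'(p)\big)\,\dx p\;.
\end{equation}
Since $A(q_a)=a$, we conclude that $w\le H'(q_a)$.
\end{proof}

\section{The Hamilton--Jacobi equation}\label{Sec:HJ}

There is no randomness in this section. We show that every sequence satisfying (H1)--(H3) moves at least as fast as the travelling wave of \eqref{Eq:HJ}, in the following integrated sense.

\begin{prop}\label{Prop:Compare}
Let $H'(0)<w<H'(q_a)$. There is a constant $C_w$, depending only on $w,a,\nu$, with the following property. For all $T\ge1$ and $K>0$, if $J$ is large enough and $h=T/J$, then every sequence $(u_j,\Delta_j)$ satisfying (H1)--(H3) also satisfies
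$$\sum_{j<J}\Delta_j\ge\frac{wT^2}2-C_wT\;.$$
\end{prop}

We first record some facts on $P$. The function $\kappa$ is concave and upper semi-continuous. It satisfies $\sup_z(\kappa(z)+qz)=G(q)$ and $\kappa(G'(0))=G(0)$. Moreover
$$hx+\kappa(y-x)\le\min\big(hx+G(0),\ (h-1)x+y+G(-1)\big)\;,$$
which tends to $-\infty$ as $|x|\to\infty$. Hence, if $u$ is upper semi-continuous and bounded above, then $Pu$ is upper semi-continuous, and the supremum defining $Pu(y)$ is attained whenever it is finite.

Our barrier is an exact travelling wave of the scheme. By \eqref{Eq:IPP},
$$I:=\int_0^\infty q\,(w-H'(q))_+\,\dx q<a\;,$$
and we set $\eta:=(a-I)/3$.

\begin{lem}\label{Lem:Wave}
For $h$ small enough, there are a function $r:\R\to[-\infty,\infty)$ and numbers $\gamma$ and $y^*\le0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\eta\le r\le a-\eta$ on $(-\infty,0]$, $r=-\infty$ on $(0,\infty)$, and $r$ is upper semi-continuous;
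\item on $(-\infty,wh]$, the function $Pr-r(\cdot-wh)-\gamma$ is finite, non-positive and non-decreasing;
\item $r(y^*)+hy^*=a-\eta+\gamma-G(0)$.
\end{enumerate}
Moreover $|\gamma|\le Ch$ and $|y^*|\le C$, where $C$ depends only on $w,a,\nu$.
\end{lem}

\begin{proof}
The function $G'(q)=H(q+h)-H(q)$ is increasing and lies between $hH'(q)$ and $hH'(q+h)$. For $h$ small there is thus $q_h>0$ with $G'(q_h)=wh$. For $q\ge0$, set
$$\chi(q):=-\sum_{i\ge0}\big(wh-G'(q+ih)\big)_+\;,\qquad \Gamma(q):=a-\eta+\int_0^q\chi(p)\,\dx p\;.$$
The function $\chi$ is continuous and non-decreasing, and it vanishes on $[q_h,\infty)$. For $h$ small,
\begin{align*}
-\chi(0)&\le h\,(w-H'(0))+\int_0^\infty(w-H'(q))_+\,\dx q\le C\;,\\
-\int_0^\infty\chi(q)\,\dx q&\le\int_0^\infty(q+h)(w-H'(q))_+\,\dx q\le I+\eta\;.
\end{align*}
We define
$$r(y):=\inf_{q\ge0}\big(\Gamma(q)-qy\big)\;,\qquad \gamma:=\Gamma(h)-\Gamma(0)+G(0)\;,\qquad y^*:=\chi(h)\;.$$
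The function $r$ is concave, upper semi-continuous and non-increasing. It equals $a-\eta$ on $(-\infty,\chi(0)]$ and $-\infty$ on $(0,\infty)$, and $r(0)=\Gamma(\infty)\ge\eta$. For $q\ge0$ we have $r(\chi(q))=\Gamma(q)-q\chi(q)$. This proves (i), (iii) and the bounds on $\gamma$ and $y^*$.

We turn to (ii). The function $Pr$ is concave and upper semi-continuous. The quantity $\sup_y(Pr(y)+qy)$ equals $\Gamma(q+h)+G(q)$ for $q\ge-h$, and is infinite otherwise. By duality,
$$Pr(y)=\inf_{q\ge-h}\big(\Gamma(q+h)+G(q)-qy\big)\;.$$
For $q\in[0,q_h]$, the definition of $\chi$ gives $\chi(q+h)+G'(q)=\chi(q)+wh$, and therefore $\Gamma(q+h)+G(q)=\Gamma(q)+whq+\gamma$. Any $y\in[\chi(0)+wh,wh]$ can be written $\chi(q)+wh$ with $q\in[0,q_h]$. The infima defining $Pr(y)$ and $r(y-wh)$ are both attained at this $q$, so $Pr(y)=r(y-wh)+\gamma$. Finally, the concave function $Pr$ is maximal at $\chi(0)+wh$. To the left of this point it is finite and non-decreasing, while $r(\cdot-wh)$ is constant.
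\end{proof}

The exchange of sources used below is the max-plus form of the fact that totally positive kernels preserve the monotone likelihood ratio order~\cite{Karlin}.

\begin{proof}[Proof of Proposition~\ref{Prop:Compare}]
Set $b_j:=-a+jwh$, $r_j:=r(\cdot-b_j)$ and $\gamma_j:=\gamma+hb_j$. Since $Pr_j=Pr(\cdot-b_j)+hb_j$, Lemma~\ref{Lem:Wave}(ii) shows that
\begin{equation}\label{Eq:Barrier}
Pr_j-r_{j+1}-\gamma_j\quad\text{is finite, non-positive and non-decreasing on }(-\infty,b_{j+1}]\;.
\end{equation}
Below, $O(h)$ denotes a term bounded by $h$ times a constant that depends only on $T,K,w,a,\nu$. We prove by induction on $j$ the property
\begin{equation}\tag{$M_j$}
x<y\le b_j\ \text{ and }\ u_j(x)>r_j(x)\quad\Longrightarrow\quad(u_j-r_j)(y)\ge(u_j-r_j)(x)\;.
\end{equation}
By (H3), the property $(M_0)$ is empty. Assume that $(M_j)$ holds for some $j<J$.

\medskip

\textbf{First claim: $\Delta_j\ge\gamma_j$.} Let $x^*$ satisfy $u_j(x^*)=a$, and put $x^\circ:=\max(x^*,b_j+y^*)$. We have
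$$u_j(x^\circ)\ge r(y^*)+\eta\ge2\eta\;.$$
Indeed, this is clear if $x^\circ=x^*$, and otherwise it follows from $(M_j)$ because $(u_j-r_j)(x^*)\ge\eta$. With $y^\circ:=x^\circ+G'(0)$, Lemma~\ref{Lem:Wave}(iii) gives
$$Pu_j(y^\circ)\ge u_j(x^\circ)+hx^\circ+G(0)\ge a+\gamma_j\;.$$
If equality holds at $y^\circ$ in (H2), then $\Delta_j\ge Pu_j(y^\circ)-a\ge\gamma_j$. If it does not, then
$$\Delta_j\ge Pu_j(y^\circ)-h(y^\circ_++K)\ge2\eta+h(x^\circ-y^\circ_+)+G(0)-hK\ge2\eta-O(h)\;,$$
since $x^\circ-y^\circ_+\ge-|b_j+y^*|-|G'(0)|$. As $\gamma_j=O(h)$, the claim holds for $h$ small.

\medskip

\textbf{Second claim: $(M_{j+1})$ holds.} Let $x<y\le b_{j+1}$ with $u_{j+1}(x)>r_{j+1}(x)$. By (H2), \eqref{Eq:Barrier} and the first claim,
$$Pu_j(x)\ge u_{j+1}(x)+\Delta_j>r_{j+1}(x)+\gamma_j\ge Pr_j(x)\;.$$
Let $x'$ attain the supremum in $Pu_j(x)$. The last display forces $u_j(x')>r_j(x')$. Let $y'\le b_j$ attain the supremum in $Pr_j(y)$. We show that
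\begin{equation}\label{Eq:Exchange}
Pu_j(y)+Pr_j(x)\ge Pu_j(x)+Pr_j(y)\;.
\end{equation}
If $x'\ge y'$, we use the source $x'$ in $Pu_j(y)$ and the source $y'$ in $Pr_j(x)$. The numbers $y-x'$ and $x-y'$ lie between $x-x'$ and $y-y'$, and the two pairs have the same sum. So \eqref{Eq:Exchange} follows from the concavity of $\kappa$. If $x'<y'$, we use the source $y'$ in $Pu_j(y)$ and the source $x'$ in $Pr_j(x)$. Then \eqref{Eq:Exchange} follows from $u_j(y')+r_j(x')\ge u_j(x')+r_j(y')$, which is given by $(M_j)$.

Combining \eqref{Eq:Exchange}, \eqref{Eq:Barrier} and (H2), we obtain
$$Pu_j(y)-\Delta_j-r_{j+1}(y)\ge Pu_j(x)-\Delta_j-r_{j+1}(x)\ge(u_{j+1}-r_{j+1})(x)>0\;.$$
In particular $Pu_j(y)-\Delta_j>\eta$. For $h$ small this exceeds $h(y_++K)$, because $y\le b_{j+1}$. Hence $u_{j+1}(y)=Pu_j(y)-\Delta_j$ by (H2), and the last display is $(M_{j+1})$.

\medskip

The first claim therefore holds for every $j<J$, and
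$$\sum_{j<J}\Delta_j\ge J\gamma-aT+\frac{wT(T-h)}2\ge\frac{wT^2}2-C_wT\;.\qedhere$$
\end{proof}

\section{The lower bound}\label{Sec:Lower}

We begin with two bounds on the normalisations. By \eqref{Eq:Order},
$$\Delta^N_j\ge\frac{sn}\theta\min_{t\le Jn}\uX_t\;,$$
so \eqref{Eq:Back} shows that the negative parts of the $\Delta^N_j$ are bounded in $L^2$. Next, $\E[m_t(s)]=\E[m_0(s)-\uX_0]+tV\le C_0\theta+tV$ by Lemmas~\ref{Lem:Regen} and~\ref{Lem:Stat}. Since $sJn\to T$,
\begin{equation}\label{Eq:MeanDelta}
\E\Big[\sum_{j<J}\Delta^N_j\Big]\le\frac s\theta\sum_{t<Jn}\E[m_t(s)]\le C_0T+\frac{T^2}2\,\frac V\lambda+o(1)\;.
\end{equation}
In particular, the $\Delta^N_j$ are tight in $\R$. We can now deduce the main result from the hydrodynamic limit.

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
In view of Proposition~\ref{Prop:Upper}, it suffices to show that $\liminf V/\lambda\ge w$ for every $w\in(H'(0),H'(q_a))$. Fix an integer $T\ge1$. Take $K$ from Theorem~\ref{Th:PDE}, and then $J$ from Proposition~\ref{Prop:Compare}. Choose a subsequence along which $V/\lambda$ tends to its lower limit and the countable family $(U^N_j(O),\Delta^N_j)$ converges in law. The negative parts of the $\Delta_j^N$ are uniformly integrable, so Fatou's lemma and \eqref{Eq:MeanDelta} give
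$$\frac{wT^2}2-C_wT\le\E\Big[\sum_{j<J}\Delta_j\Big]\le C_0T+\frac{T^2}2\liminf_{N\to\infty}\frac V\lambda\;.$$
The constants $C_0$ and $C_w$ do not depend on $T$. We divide by $T^2$ and let $T\to\infty$.
\end{proof}

It remains to prove Theorem~\ref{Th:PDE}. In Subsection~\ref{Subsec:Linear} we compare the population with a linear evolution over one block of $n$ generations. In Subsection~\ref{Subsec:Limit} we pass to the limit.

\subsection{Comparison with the linear evolution}\label{Subsec:Linear}

Set
$$K_1:=(T+1)|H(-1)|+1\;,\qquad K_2:=\max_{[-1,0]}|H|\;,\qquad K:=K_1+K_2+1\;.$$
By \eqref{Eq:Back}, the event $\cG:=\{\uX_t\ge-K_1\theta\text{ for all }t\le Jn\}$ has probability tending to $1$. On $\cG$, \eqref{Eq:Order} gives $Z_{t+1}\ge e^{-K_1s\theta}Z_t$ for all $t\le Jn$. The linear prediction for the mass of $\theta O$ at the end of the $j$-th block is
$$\Pi^N_j(O):=\frac1\theta\log\big(Ns\,\mu_{jn}(Q^n\1_{\theta O})\big)\;.$$

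\begin{lem}\label{Lem:Block}
Fix $j<J$, $O=(\alpha,\beta)$ and $\eps>0$. With probability tending to $1$, both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $U^N_{j+1}(O)+\Delta^N_j\le\Pi^N_j(O)+\eps$;
\item if $\Pi^N_j(O)-\Delta^N_j\ge h(\beta_++K)$, then $U^N_{j+1}(O)+\Delta^N_j\ge\Pi^N_j(O)-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We condition on $\cF_{jn}$. Apart from the use of $\cG$, the estimates below are uniform in $\mu_{jn}$, so we write them for $j=0$. Let $W$ be the martingale of \eqref{Eq:Var} with $f=\1_{\theta O}$. Then
$$U^N_1(O)+\Delta^N_0=\frac1\theta\log(NsW_n)\;,\qquad \Pi^N_0(O)=\frac1\theta\log(NsW_0)\;.$$
Assertion (i) is Markov's inequality.

For (ii) we may assume that $W_0>0$. For $k\le n$ we have $ks\le1$ and $f(x)\le e^{ks(\theta\beta-x)}$. Applying \eqref{Eq:Qexp} with $q=-ks$, we get
$$\|Q^kf\|_\infty\le e^{\theta sn(\beta_++K_2)}\;.$$
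Set $Z^*:=NsW_0\,e^{-\theta h(\beta_++K_2+1/2)}$, and let $\tau$ be the first $t\ge0$ such that $Z_{t+1}>Z^*$. This is a stopping time. By \eqref{Eq:Var} and $sn\to h$,
$$\operatorname{Var}(W_{n\wedge\tau})\le n\,\frac{Z^*}N\,e^{\theta sn(\beta_++K_2)}\,W_0\le W_0^2\,e^{-\theta h/2+o(\theta)}\;.$$
Thus, with probability tending to $1$, either $W_n\ge W_0/2$ or $\tau<n$. In the first case the conclusion of (ii) holds. In the second case, on $\cG$ we have $Z_n\ge Z^*e^{-K_1\theta sn}$, that is,
$$\Pi^N_0(O)-\Delta^N_0\le h(\beta_++K_2+1/2)+K_1sn<h(\beta_++K)\;,$$
and the hypothesis of (ii) fails.
\end{proof}

\subsection{Proof of the hydrodynamic limit}\label{Subsec:Limit}

\begin{proof}[Proof of Theorem~\ref{Th:PDE}]
We already know that the $\Delta^N_j$ are tight in $\R$. The variables $\vartheta^N_j:=\theta^{-1}\int|x|\,\mu_{jn}(\dx x)$ are tight too. Indeed, Jensen's inequality gives
$$\int|x|\,\mu_t(\dx x)\le m_t(0)+2\log\big(1+e^{-\uX_t}\big)\;,$$
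and for $t\le Jn$ the right-hand side has expectation $O(\theta)$, by Lemmas~\ref{Lem:Regen} and~\ref{Lem:Stat} and by \eqref{Eq:Back}.

Passing to a further subsequence, we may assume that the countable family $(U^N_j(O),\Pi^N_j(O),\Delta^N_j,\vartheta^N_j)$ converges in law. By Skorokhod's theorem we may assume that it converges almost surely. The trajectory is then sampled from its conditional law given this family. We denote the limits by dropping the index $N$.

The function $u_j$ is upper semi-continuous and at most $a$. Its definition, together with a finite covering in the compact case, shows that for every open set $E$ and every compact set $E'$,
\begin{equation}\label{Eq:WLDP}
\begin{aligned}
\liminf\frac1\theta\log\big(Ns\,\mu_{jn}(\theta E)\big)&\ge\sup_Eu_j\;,\\
\limsup\frac1\theta\log\big(Ns\,\mu_{jn}(\theta E')\big)&\le\sup_{E'}u_j\;.
\end{aligned}
\end{equation}
For $E'=[-2\vartheta_j-1,2\vartheta_j+1]$, Markov's inequality gives $\mu_{jn}(\theta E')\ge1/2$ eventually. This proves (H1). Since $\mu_0(e^{-\,\cdot})=1$, we have $\mu_0((-\infty,\theta\beta))\le e^{\theta\beta}$. Hence $u_0(x)\le a+x$, which proves (H3).

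We now show that
\begin{equation}\label{Eq:Varadhan}
\sup_OPu_j\le\Pi_j(O)\le\sup_{\overline O}Pu_j\;.
\end{equation}
Let $\sigma_N$ be the finite measure defined by $Q^nf(0)=\int f(\theta z)\,\sigma_N(\dx z)$. Then
$$Q^n\1_{\theta O}(\theta x)=e^{\theta snx}\,\sigma_N(O-x)\;.$$
By \eqref{Eq:Qexp}, for every $q\in\R$,
$$\frac1\theta\log\int e^{\theta qz}\,\sigma_N(\dx z)=s\sum_{i<n}H(q+is)\longrightarrow G(q)\;.$$
The limit is finite and differentiable on $\R$, so the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ} applies. It states that the lower limit of $\theta^{-1}\log\sigma_N(E)$ is at least $\sup_E\kappa$ for $E$ open, and that the upper limit is at most $\sup_E\kappa$ for $E$ closed.

Given $x\in\R$ and $y\in O$, we apply this result and \eqref{Eq:WLDP} to small neighbourhoods of $y-x$ and of $x$. We get $\Pi_j(O)\ge u_j(x)+hx+\kappa(y-x)$, which is the first inequality of \eqref{Eq:Varadhan}. For the second one, fix $M>0$. Cover the compact set $\{(x,z):|x|\le M,\ x+z\in\overline O\}$ by finitely many small closed rectangles. The upper bounds, together with upper semi-continuity, show that the sources $|x|\le M$ contribute an exponent at most $\sup_{\overline O}Pu_j$. For the other sources, with $O=(\alpha,\beta)$, we use \eqref{Eq:Qexp} with $q=0$ and with $q=-1$:
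$$\frac1\theta\log Q^n\1_{\theta O}(\theta x)\le\min\big(snx+G(0),\ \beta+(sn-1)x+G(-1)\big)+o(1)\;.$$
As $0<h<1$, their exponent tends to $-\infty$ when $M\to\infty$. This proves \eqref{Eq:Varadhan}.

Finally, we pass to the limit in Lemma~\ref{Lem:Block}. Almost surely, for all $j<J$ and all rational intervals $O=(\alpha,\beta)$, we have $U_{j+1}(O)\le\Pi_j(O)-\Delta_j$, with equality if $\Pi_j(O)-\Delta_j>h(\beta_++K)$. Let $O$ shrink to a point $y$. Then $U_{j+1}(O)\to u_{j+1}(y)$, while $\Pi_j(O)\to Pu_j(y)$ by \eqref{Eq:Varadhan} and the upper semi-continuity of $Pu_j$. This is (H2).
\end{proof}

\begin{thebibliography}{CMMT23}

\bibitem[AP13]{AP}
\textsc{J.~Audiffren} and \textsc{E.~Pardoux}.
Muller's ratchet clicks in finite time.
\emph{Stochastic Process. Appl.} \textbf{123} (2013).

\bibitem[CMMT23]{CMMT}
\textsc{N.~Champagnat}, \textsc{S.~M\'el\'eard}, \textsc{S.~Mirrahimi}, and \textsc{V.~C. Tran}.
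Filling the gap between individual-based evolutionary models and Hamilton--Jacobi equations.
\emph{J. \'Ec. polytech. Math.} \textbf{10} (2023).

\bibitem[Del04]{DelMoral}
\textsc{P.~Del Moral}.
\emph{Feynman--Kac Formulae}.
Springer, 2004.

\bibitem[DF07]{DF}
\textsc{M.~M. Desai} and \textsc{D.~S. Fisher}.
Beneficial mutation--selection balance and the effect of linkage on positive selection.
\emph{Genetics} \textbf{176} (2007).

\bibitem[DM11]{DM}
\textsc{R.~Durrett} and \textsc{J.~Mayberry}.
Traveling waves of selective sweeps.
\emph{Ann. Appl. Probab.} \textbf{21} (2011).

\bibitem[DZ98]{DZ}
\textsc{A.~Dembo} and \textsc{O.~Zeitouni}.
\emph{Large Deviations Techniques and Applications}.
Second edition, Springer, 1998.

\bibitem[EPW09]{EPW}
\textsc{A.~Etheridge}, \textsc{P.~Pfaffelhuber}, and \textsc{A.~Wakolbinger}.
How often does the ratchet click? Facts, heuristics, asymptotics.
In \emph{Trends in Stochastic Analysis}, Cambridge Univ. Press, 2009.

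\bibitem[GBJ+12]{Goyal}
\textsc{S.~Goyal}, \textsc{D.~J. Balick}, \textsc{E.~R. Jerison}, \textsc{R.~A. Neher}, \textsc{B.~I. Shraiman}, and \textsc{M.~M. Desai}.
Dynamic mutation--selection balance as an evolutionary attractor.
\emph{Genetics} \textbf{191} (2012).

\bibitem[GD13]{GD}
\textsc{B.~H. Good} and \textsc{M.~M. Desai}.
Fluctuations in fitness distributions and the effects of weak linked selection on sequence evolution.
\emph{Theor. Popul. Biol.} \textbf{85} (2013).

\bibitem[GRB+12]{GRBHD}
\textsc{B.~H. Good}, \textsc{I.~M. Rouzine}, \textsc{D.~J. Balick}, \textsc{O.~Hallatschek}, and \textsc{M.~M. Desai}.
Distribution of fixed beneficial mutations and the rate of adaptation in asexual populations.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{109} (2012).

\bibitem[GSW23]{GSW}
\textsc{A.~Gonz\'alez Casanova}, \textsc{C.~Smadi}, and \textsc{A.~Wakolbinger}.
Quasi-equilibria and click times for a variant of Muller's ratchet.
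\emph{Electron. J. Probab.} \textbf{28} (2023).

\bibitem[Hai78]{Haigh}
\textsc{J.~Haigh}.
The accumulation of deleterious genes in a population: Muller's ratchet.
\emph{Theor. Popul. Biol.} \textbf{14} (1978).

\bibitem[Kar68]{Karlin}
\textsc{S.~Karlin}.
\emph{Total Positivity}.
Stanford Univ. Press, 1968.

\bibitem[Kel13]{Kelly}
\textsc{M.~Kelly}.
Upper bound on the rate of adaptation in an asexual population.
\emph{Ann. Appl. Probab.} \textbf{23} (2013).

\bibitem[LP22]{LP}
\textsc{C.~Labb\'e} and \textsc{E.~Petit}.
Hydrodynamic limit and cutoff for the biased adjacent walk on the simplex.
arXiv:2203.04008 (2022).

\bibitem[MPV20]{MPV}
\textsc{M.~Mariani}, \textsc{E.~Pardoux}, and \textsc{A.~Velleret}.
Metastability between the clicks of Muller's ratchet.
arXiv preprint (2020).

\bibitem[Mul64]{Muller}
\textsc{H.~J. Muller}.
The relation of recombination to mutational advance.
\emph{Mutat. Res.} \textbf{1} (1964).

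\bibitem[RBW08]{RBW}
\textsc{I.~M. Rouzine}, \textsc{\'E.~Brunet}, and \textsc{C.~O. Wilke}.
The traveling-wave approach to asexual evolution: Muller's ratchet and speed of adaptation.
\emph{Theor. Popul. Biol.} \textbf{73} (2008).

\bibitem[RWC03]{RWC}
\textsc{I.~M. Rouzine}, \textsc{J.~Wakeley}, and \textsc{J.~M. Coffin}.
The solitary wave of asexual evolution.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{100} (2003).

\bibitem[Sch17]{Sch}
\textsc{J.~Schweinsberg}.
Rigorous results for a population model with selection I: evolution of the fitness distribution.
\emph{Electron. J. Probab.} \textbf{22} (2017).

\bibitem[TLK96]{TLK}
\textsc{L.~S. Tsimring}, \textsc{H.~Levine}, and \textsc{D.~A. Kessler}.
RNA virus evolution via a fitness-space model.
\emph{Phys. Rev. Lett.} \textbf{76} (1996).

\bibitem[YEC10]{YEC}
\textsc{F.~Yu}, \textsc{A.~Etheridge}, and \textsc{C.~Cuthbertson}.
Asymptotic behavior of the rate of adaptation.
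\emph{Ann. Appl. Probab.} \textbf{20} (2010).

\end{thebibliography}

\end{document}
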